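\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\gain}{\operatorname{gain}}
\newcommand{\loss}{\operatorname{loss}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calP}{\mathcal{P}}

\title{On the Threshold for Robustly Solving\\ Stable Clustering Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A clustering instance is $\alpha$-perturbation-resilient if its optimal centers stay the same when the assignment costs are multiplied by factors between $1$ and $\alpha$. An algorithm is \emph{robust} if, on every input, it either returns an optimal solution or correctly reports that the input is not resilient. We determine how much resilience a robust algorithm needs in general metrics with given candidate centers.
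\begin{itemize}
\item There is a polynomial-time robust algorithm for $k$-median whenever $\alpha>2$, for $k$-means whenever $\alpha>5$, and for $p$-th powers of distances whenever $\alpha>(3^p+1)/2$.
\item There is none for any $\alpha$ below these values, unless $\mathrm{P}=\mathrm{NP}$.
\item The standard linear relaxation of $k$-median is exact on all $\alpha$-perturbation-resilient instances if and only if $\alpha\ge 1+\sqrt2$.
\end{itemize}
The previous guarantee for $k$-median in this model, due to Cohen-Addad and Schwiegelshohn, requires $\alpha>3$ and is not robust. Our algorithm rests on a structural theorem: above the threshold, a solution that is resilient against exchanges of a constant number of centers is the unique global optimum.
\end{abstract}

\section{Introduction}

The $k$-median and $k$-means objectives are hard to optimize in the worst case, yet they are optimized every day with satisfactory results. A common explanation is that data worth clustering has an optimal solution that stands out from all the others. This explanation leads to two tasks. One is to find such a solution when it exists. The other is to know that it has been found, since a data set does not come with a proof that it is well structured.

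\subsection{Stable Inputs}

\paragraph{Perturbation Resilience (Def.~\ref{def:pr})}
Bilu and Linial~\cite{BiL12} proposed to study instances whose optimum survives every bounded multiplicative change of the input. We use the formulation of Cohen-Addad and Schwiegelshohn~\cite{CS17}: the candidate centers may differ from the clients, and the optimal set of centers must be preserved. They proved that a local optimum of an $\alpha$-perturbation-resilient $k$-median instance is the global optimum when $\alpha>3$, and that Local Search can fail when $\alpha<3$.

\paragraph{Robust Algorithms (Def.~\ref{def:robust})}
On an input that is not resilient, Local Search may return a suboptimal solution without warning. A robust algorithm~\cite{RS03,MMV14} never does so. The usual way to obtain one is to show that a convex relaxation is integral on resilient instances. This was done for Max Cut and Multiway Cut by Makarychev, Makarychev, and Vijayaraghavan~\cite{MMV14}, and for $k$-center by Chekuri and Gupta~\cite{CG18}. We are not aware of a published robust algorithm for $k$-median or $k$-means at any constant $\alpha$. The behavior of their linear relaxation on stable inputs is posed as an open problem in~\cite{CS17}; see also~\cite{Ang18,CG18}.

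\paragraph{Main Open Questions}
\begin{itemize}
\item Is the factor $3$ a limit of the problem, or only of Local Search?
\item Does the optimum of a resilient instance have a short proof of optimality?
\item At which value of $\alpha$ does it become possible to find the optimum and verify it?
\end{itemize}

\subsection{Our Results: A Sharp Threshold}

We answer the three questions. Let the cost of an assignment be the $p$-th power of the distance, for a fixed integer $p\ge1$, and put
\[
\alpha_p=\frac{3^p+1}{2}.
\]
Thus $\alpha_1=2$ for $k$-median. For $k$-means $\alpha_2=5$, which is a factor $\sqrt5$ on distances.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
For every $\alpha>\alpha_p$, Algorithm~\ref{alg:main} is a deterministic polynomial-time robust algorithm for $\alpha$-perturbation-resilient instances (Theorem~\ref{thm:alg}). For every $\alpha<\alpha_p$, no such algorithm exists unless $\mathrm P=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
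\end{minipage}}
\end{center}

The proof of optimality is local. Suppose that, under every $(\alpha_p+\eps)$-perturbation, a solution beats all solutions obtained from it by exchanging $O_p(\eps^{-2})$ centers. We show that it is then the unique global optimum (Theorem~\ref{thm:local}). This condition can be checked by enumeration.

To find the solution we use a cutting-plane method whose cuts express resilience. Solving the standard linear relaxation would not be enough. For $k$-median we show that the relaxation is exact when $\alpha\ge1+\sqrt2$ and can fail for every smaller $\alpha$ (Theorem~\ref{thm:lp} and Proposition~\ref{prop:lp}).

The lower bound is for robust algorithms. We do not determine the threshold for algorithms that may err on inputs that are not resilient, and we leave the endpoint $\alpha=\alpha_p$ open.

\begin{algorithm}
\caption{Robust $k$-Clustering. The constants $b,r$ and the subroutines are given in Section~\ref{sec:alg}.}
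\label{alg:main}
\begin{algorithmic}[1]
\State Compute a list of fractional assignments $x$ by the cutting-plane method of Lemma~\ref{lem:list}.
\For{each $x$ in the list}
\State Put weight $\sum_j x_{jf}$ at each $f\in F$. Let $T$ be an $O_p(1)$-approximation for these weighted points.
\For{each $T'\subseteq F$ with $|T'|=k$, $|T\setminus T'|\le b$ and $|T'\setminus T|\le b$}
\State $S\gets\textsc{Recenter}(T')$
\State \textbf{if} $S$ is $(\alpha,r)$-locally resilient \textbf{then return} $S$
\EndFor
\EndFor
\State \textbf{return} ``not $\alpha$-perturbation-resilient''
\end{algorithmic}
\end{algorithm}

\subsection{Organization of the Paper}
Section~\ref{sec:related} discusses earlier work and the ideas we borrow, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:local} proves the structural theorem. The algorithm is analyzed in Section~\ref{sec:alg} and the lower bound is in Section~\ref{sec:hard}. Section~\ref{sec:lp} treats the linear relaxation.

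\section{Related Work}
\label{sec:related}

\paragraph{Resilient Instances}
The closest work is~\cite{CS17}. Makarychev and Makarychev~\cite{MM20} gave a $(3+\eps)$-certified algorithm for $k$-median. Its output is optimal for some perturbation of the input, which does not certify optimality for the input itself. Friggstad, Khodamoradi, and Salavatipour~\cite{FKS19} showed that any constant $\alpha>1$ suffices to find the optimum in doubling metrics. Angelidakis~\cite{Ang18} constructed $(2-\eps)$-resilient $k$-median instances whose linear relaxation is not integral.

A different definition requires the optimal \emph{partition} to be preserved and lets the centers move. When centers are chosen among the clients, the distance factor needed under that definition was lowered from $3$~\cite{ABS12} to $1+\sqrt2$~\cite{BL16} and then to $2$~\cite{AMM17}. With other candidate centers, \cite{ABS12} requires $2+\sqrt3$. These algorithms are not robust. Lower bounds at the factor $2$ are known for $k$-center~\cite{BHW16}, and for $k$-median under the weaker assumption of center proximity~\cite{BR14}. The two definitions are incomparable. Our positive results concern the definition of~\cite{CS17}, and our negative results hold for both.

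\paragraph{Worst-Case Approximation}
The $k$-median problem is hard to approximate within any factor below $1+2/e$~\cite{GK99,JMS02}. A factor $2+\eps$ was obtained in~\cite{CGLSS25}, and a recent preprint~\cite{OAI26} obtains $1+2/e+\eps$. The threshold for robust algorithms therefore lies strictly above the approximation threshold. The constant $(3^p+1)/2$ is also the ratio of the rounding algorithm of Byrka et al.~\cite{BGH26}.

\paragraph{Techniques}
We put a price on centers, as in Jain and Vazirani~\cite{JV01}, and convert it to a radius, as in Mettu and Plaxton~\cite{MP03}. Closing a center when a nearby one opens is the basic step of~\cite{BGH26}. Guessing a constant number of exceptional centers goes back to~\cite{ABS10,LS16}. Our count of these centers follows~\cite{CS17}, and isolated pairs of centers appear in~\cite{CKM16}. The cutting-plane method exploits an approximate Minty condition; see~\cite{AFSZ25} for the ellipsoid method under such conditions. The lower bound uses the metric of Guha and Khuller~\cite{GK99} and an expansion step in the spirit of Moshkovitz~\cite{Mos14}.

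\section{Definitions and Notations}
\label{sec:prelim}

\paragraph{The problem}
An instance of \emph{$k$-clustering} consists of a multiset $A$ of clients and a set $F$ of candidate centers in a metric space with rational distances, and an integer $k$. We assume $2\le k\le|F|$, since the other cases are trivial. Let $h_{jf}=\cost(j,f)=\dist(j,f)^p$ and $\cost(j,S)=\min_{f\in S}h_{jf}$, with $\cost(j,\emptyset)=\infty$. A \emph{solution} is a nonempty set $S\subseteq F$ of size at most $k$, and $\cost(S)=\sum_{j\in A}\cost(j,S)$. We write $n=|A|+|F|$ and $a^+=\max(a,0)$, and we write $S-c+f$ for $(S\setminus\{c\})\cup\{f\}$.

\begin{defn}[\cite{CS17}]
\label{def:pr}
For $\alpha\ge1$, an \emph{$\alpha$-perturbation} is any function $\cost'$ on $A\times F$ with $\cost\le\cost'\le\alpha\cost$. The instance is \emph{$\alpha$-perturbation-resilient} if one solution is the unique optimum under every $\alpha$-perturbation.
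\end{defn}

\begin{defn}
\label{def:robust}
An algorithm is \emph{$\alpha$-robust} if on every instance it either returns an optimal solution or correctly reports that the instance is not $\alpha$-perturbation-resilient.
\end{defn}

\paragraph{Gains and losses}
Fix $\alpha$ and a solution $S$ of size $k$. Let $\sigma(j)$ be a center of $S$ nearest to $j$, let $C_c=\sigma^{-1}(c)$, and let $g_j=\cost(j,S)$. For $P\subseteq F\setminus S$ and a solution $S'$, define
\[
\gamma_j(P)=(\alpha g_j-\cost(j,P))^+,\qquad
\gain(P)=\sum_j\gamma_j(P),\qquad
\loss(S')=\sum_j(\cost(j,S')-\alpha g_j)^+ .
\]
The function $\gain$ is monotone and submodular, and $\gain(\emptyset)=0$. Only clients with $\sigma(j)\notin S'$ contribute to $\loss(S')$.

\begin{defn}
A solution $S$ of size $k$ is \emph{$(\alpha,r)$-locally resilient} if $\gain(S'\setminus S)<\loss(S')$ for every solution $S'\ne S$ with $|S\setminus S'|\le r$.
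\end{defn}

This property can be tested by examining $n^{O(r)}$ solutions. The next lemma explains its name.

\begin{lemma}
\label{lem:char}
For every solution $S'$, the maximum of $\cost'(S)-\cost'(S')$ over all $\alpha$-perturbations is $\gain(S'\setminus S)-\loss(S')$. Hence an instance is $\alpha$-perturbation-resilient with optimum $S$ if and only if $S$ has size $k$ and is $(\alpha,k)$-locally resilient.
\end{lemma}
\begin{proof}
Let $P=S'\setminus S$. The costs of different clients are perturbed independently, so it suffices to show that the maximum of $\cost'(j,S)-\cost'(j,S')$ is $m_j=\gamma_j(P)-(\cost(j,S')-\alpha g_j)^+$.

If $\cost(j,S')\ge\alpha g_j$, then $m_j=\alpha g_j-\cost(j,S')$, which is clearly an upper bound. Otherwise $m_j=\gamma_j(P)$. The difference is then at most $0$ if the best center of $S'$ for $j$ under $\cost'$ lies in $S$, and at most $\alpha g_j-\cost(j,P)$ if it does not. To attain $m_j$, multiply all costs of $j$ by $\alpha$ except one. The exception is the nearest center of $P$ if $\gamma_j(P)>0$, and the nearest center of $S'$ otherwise.

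Finally, a unique optimum has size $k$, because adding a center never increases the cost.
\end{proof}

\paragraph{Constants}
Let $\nu=3^{p-1}$ and $\mu=(\nu-1)/2$, so that $\alpha_p=1+\mu+\nu=2\nu-\mu$. By convexity, $\alpha_p\ge2^p$ and $(2a+b)^p\le\nu(2a^p+b^p)$ for $a,b\ge0$. The latter reads
\begin{equation}
\label{eq:convex}
(2a+b)^p-\alpha_pa^p\le\mu a^p+\nu b^p .
\end{equation}
In Sections~\ref{sec:local} and~\ref{sec:alg} we assume $\alpha>\alpha_p$ and set
\[
\delta=\frac{\alpha-\alpha_p}{1+\alpha}\in(0,1),\qquad r=\lceil 2\cdot48^p/\delta^2\rceil .
\]
This choice of $\delta$ gives, for all $g$ and $h$, the identity
\begin{equation}
\label{eq:delta}
(1-\delta)(\alpha g-h)=\alpha_pg-h+\delta(g+h).
\end{equation}

\section{Local Resilience}
\label{sec:local}

\begin{theorem}[Local-to-Global Theorem]
\label{thm:local}
Let $\alpha>\alpha_p$. In any instance, an $(\alpha,r)$-locally resilient solution is the unique optimal solution.
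\end{theorem}

The proof runs as follows. Local resilience yields a price $\lambda$ that separates, up to a small error, what can be gained by opening a center from what is lost by closing one. Using this price, we show that a solution at least as cheap as $S$ has a center very close to all but a constant number of the centers of $S$. Its difference from $S$ can then be split into small exchanges, one of which violates local resilience.

Throughout the section, $S$ is $(\alpha,r)$-locally resilient. We state the main lemma for fractional solutions because Section~\ref{sec:alg} needs them. In it, $K$ is a set of centers that are never closed, and $w_j$ says where client $j$ goes when its center is closed.

\begin{lemma}[Price Lemma]
\label{lem:price}
Let $K\subseteq S$ and $\ell_j(f)=\min\{\mu g_j+\nu h_{jf},\ (\cost(j,K)-\alpha g_j)^+\}$. There is a number $\lambda$ with $0<\lambda\le\min_{c\in S}\loss(S-c)$ for which the following holds. Let $y\in[0,1]^F$ satisfy $\sum_fy_f\le k$ and $y_c=1$ for $c\in K$. Let $x_{jf},w_{jf}\in[0,y_f]$ satisfy $\sum_fx_{jf}=1$ and $\sum_{f\ne\sigma(j)}w_{jf}=1-y_{\sigma(j)}$ for every client $j$. Then
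\begin{equation}
\label{eq:price}
\sum_j\Big(\sum_{f\notin S}x_{jf}(1-\delta)(\alpha g_j-h_{jf})-\sum_{f\ne\sigma(j)}w_{jf}\,\ell_j(f)\Big)\le\frac\lambda\delta .
\end{equation}
\end{lemma}

A \emph{fractional assignment} is a vector $x\ge0$ with $\sum_fx_{jf}=1$ for all $j$. We measure its distance from $S$, and from another solution $T$, by
\[
D(x)=\sum_j\Big(\sum_{f\notin S}x_{jf}(g_j+h_{jf})+\sum_{f\in S}x_{jf}(h_{jf}-g_j)\Big),
\qquad
W_x(T)=\sum_{j,f}x_{jf}\dist(f,T)^p .
\]
All terms are nonnegative. For $c\in S$ let $\Delta_c=\dist(c,S-c)$. The open balls of radius $\Delta_c/2$ around the centers $c\in S$ are pairwise disjoint. We say that $T$ \emph{misses} $c$ if $\dist(c,T)>\Delta_c/6$.

\begin{lemma}
\label{lem:miss}
Let $0<\lambda\le\min_{c\in S}\loss(S-c)$. For every fractional assignment $x$, a solution $T$ misses at most $48^p(D(x)+W_x(T))/\lambda$ centers of $S$.
\end{lemma}

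We derive the theorem from the two lemmas before proving them.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Suppose that $S'\ne S$ is a solution with $\cost(S')\le\cost(S)$. Let $\sigma'(j)$ be a center of $S'$ nearest to $j$, and let $g'_j=\cost(j,S')$.

\emph{Few centers are missed.}
Apply Lemma~\ref{lem:price} with $K=S\cap S'$. Let $y$ be the indicator of $S'$ and $x_j$ the indicator of $\sigma'(j)$. Let $w_j=x_j$ if $\sigma(j)\notin S'$, and $w_j=0$ otherwise. If $\sigma'(j)\notin S$, then by~\eqref{eq:delta} the term of $j$ in~\eqref{eq:price} is at least
\[
\alpha_pg_j-g'_j+\delta(g_j+g'_j)-\mu g_j-\nu g'_j=(1+\nu)(g_j-g'_j)+\delta(g_j+g'_j).
\]
If $\sigma'(j)\in S$, then $\cost(j,K)=g'_j\ge g_j$. Since $\nu\ge1>\delta$, the term of $j$ is then at least
\[
-(g'_j-g_j)\ge(1+\nu)(g_j-g'_j)+\delta(g'_j-g_j).
\]
Summing gives $(1+\nu)(\cost(S)-\cost(S'))+\delta D(x)\le\lambda/\delta$, so $D(x)\le\lambda/\delta^2$. As $W_x(S')=0$, Lemma~\ref{lem:miss} shows that $S'$ misses at most $r/2$ centers.

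\emph{Splitting into exchanges.}
Call $c\in S$ \emph{isolated} if it is not missed and its open ball of radius $\Delta_c/2$ contains exactly one center of $S'$. Denote that center by $f_c$. The balls are disjoint and $|S'|\le k$, so the centers that are neither missed nor isolated are no more numerous than the missed ones. Hence at most $r$ centers are not isolated.

For each isolated $c\notin S'$ we have $f_c\notin S$, and we consider the exchange $S-c+f_c$. Let $Q_0$ be the rest of $S\setminus S'$ and $P_0$ the rest of $S'\setminus S$. Then $|P_0|\le|Q_0|\le r$. If $Q_0\ne\emptyset$ we also consider the exchange $(S\setminus Q_0)\cup P_0$. There is at least one exchange. Each center of $S'\setminus S$ is added in exactly one of them, and each center of $S\setminus S'$ is removed in exactly one.

If $g'_j<g_j$ then $\sigma'(j)\in S'\setminus S$. The gains of the exchanges therefore add up to at least $\sum_j\alpha(g_j-g'_j)^+$.

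A client $j$ contributes only to the loss of the exchange that removes $c=\sigma(j)$, if there is one. Let $a=\dist(j,c)$ and $a'=\dist(j,\sigma'(j))$. We claim that after this exchange some center is within $2\max(a,a')$ of $j$. This is clear if $\sigma'(j)$ is present. Otherwise $\sigma'(j)$ is added by a different exchange, and there are two cases.
\begin{itemize}
\item The center $c$ is isolated. Then $\sigma'(j)\ne f_c$, so $a+a'\ge\Delta_c/2\ge3\dist(c,f_c)$. Thus $\dist(j,f_c)\le a+(a+a')/3$.
\item The center $c$ lies in $Q_0$. Then $\sigma'(j)=f_{c'}$ for an isolated center $c'$, and $c'$ is present. We have $6\dist(c',f_{c'})\le\dist(c,c')\le a+a'+\dist(c',f_{c'})$. Thus $\dist(j,c')\le a'+(a+a')/5$.
\end{itemize}
This proves the claim. Since $2^p\le\alpha$, the losses add up to at most $\sum_j\alpha(g'_j-g_j)^+$. The total gain minus the total loss is therefore at least $\alpha(\cost(S)-\cost(S'))\ge0$, which contradicts local resilience.
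\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:price}]
For $c\in S\setminus K$ and $f\in F$, let
\[
L_c(f)=\sum_{j\in C_c}(\cost(j,K+f)-\alpha g_j)^+ .
\]
Let $f\in P\subseteq F\setminus S$ and $Q\subseteq S\setminus K$ with $|P|\le|Q|\le r$. Local resilience gives
\begin{equation}
\label{eq:hub}
\gain(P)<\loss((S\setminus Q)\cup P)\le\sum_{c\in Q}L_c(f).
\end{equation}
In particular $L_c(f)>\gain(f)\ge0$ for $f\notin S$. Also $\loss(S-c)>0$ for all $c\in S$. Define $\lambda>0$ as the smallest of the numbers
\begin{equation}
\label{eq:lambda}
\loss(S-c)\quad(c\in S),\qquad
\frac{\sum_{c\in Q}L_c(f)-\gain(f)}{|Q|-1}\quad(f\notin S,\ Q\subseteq S\setminus K,\ |Q|\ge2).
\end{equation}
For $f\notin S$ put $H(f)=\sum_{c\in S\setminus K}(\lambda-L_c(f))^+$. Then
\begin{equation}
\label{eq:H}
H(f)>0\quad\Longrightarrow\quad\gain(f)\le\lambda-H(f).
\end{equation}
Indeed, let $Q=\{c\in S\setminus K:L_c(f)<\lambda\}$. Use~\eqref{eq:hub} if $|Q|=1$, and the definition of $\lambda$ if $|Q|\ge2$.

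\emph{Step 1: $\gain(P)\le(|P|+1)\lambda$ whenever $P\subseteq F\setminus S$ and $|P|<r$.}
If $\lambda=\loss(S-c)$ for some $c$, then $\gain(f)<\loss(S-c+f)\le\lambda$ for all $f\notin S$, and the bound follows by subadditivity.

Otherwise $\sum_{c\in Q}L_c(f)=q\lambda+\gain(f)$ for some $f$ and $Q$ with $|Q|=q+1\ge2$. Each summand exceeds $\gain(f)$, so $\gain(f)<\lambda$. Hence the average of $L_c(f)$ over $Q$ is less than $\lambda$. Split $P$ into parts of size exactly $q$ and a remainder $P'$ of size less than $q$. Applying~\eqref{eq:hub} with the $|P'|+1$ centers of $Q$ of smallest $L_c(f)$ gives $\gain(P'+f)<(|P'|+1)\lambda$. If there is a full part $P''$, then $|Q|\le r$, and~\eqref{eq:hub} gives $\gain(P''+f)-\gain(f)<q\lambda$. By submodularity, $\gain(P)$ is at most the sum of these quantities.

\emph{Step 2: opening.}
Starting from $P=\emptyset$, add a center of $F\setminus S$ to $P$ as long as this raises $\gain(P)$ by more than $\lambda/(1-\delta)$. If $P$ reached size $m=\lceil1/\delta\rceil-1<r$, we would have $\gain(P)>m\lambda/(1-\delta)\ge(m+1)\lambda$, contrary to Step~1. So the process stops with $|P|+1<1/\delta$, and $\gain(P)\le\lambda/\delta$.

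Let $F_0=\{f\notin S:H(f)=0\}$. For each client $j$,
\[
\sum_{f\in F_0}x_{jf}\gamma_j(f)\le\gamma_j(P)+\sum_{f\in F_0}y_f(\gamma_j(f)-\gamma_j(P))^+ .
\]
By the stopping rule, the sum of this over $j$ is at most $\lambda/\delta+\sum_{f\in F_0}y_f\lambda/(1-\delta)$. For every other $f\notin S$, \eqref{eq:H} gives $\sum_jx_{jf}\gamma_j(f)\le y_f(\lambda-H(f))$. Hence
\begin{equation}
\label{eq:open}
(1-\delta)\sum_j\sum_{f\notin S}x_{jf}\gamma_j(f)\le\frac\lambda\delta+\sum_{f\notin S}y_f(\lambda-H(f)).
\end{equation}

\emph{Step 3: closing.}
Fix $c\in S\setminus K$. For $j\in C_c$ and $t\ge0$ let
\[
s_j(t)=\big(\min\{(\dist(j,c)+t)^p,\ \cost(j,K)\}-\alpha g_j\big)^+,\qquad\varphi(t)=\sum_{j\in C_c}s_j(t).
\]
These functions are continuous, nondecreasing, and zero at $0$. The triangle inequality gives $L_c(f)\le\varphi(\dist(c,f))$. For $f\in S-c$ we have $L_c(f)\ge\loss(S-c)\ge\lambda$. So there is a radius $R$ with $\varphi(R)=\lambda$.

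For $f\ne c$ let $e_{jf}=(s_j(R)-s_j(\dist(c,f)))^+$. For fixed $f$ the differences inside the parentheses all have the same sign. Therefore
\[
\sum_{j\in C_c}e_{jf}=(\lambda-\varphi(\dist(c,f)))^+\le(\lambda-L_c(f))^+,
\]
and this is zero for $f\in S-c$. Since $\dist(c,f)\le\dist(j,c)+\dist(j,f)$, inequality~\eqref{eq:convex} gives $s_j(\dist(c,f))\le\ell_j(f)$. Thus $s_j(R)\le\ell_j(f)+e_{jf}$. Multiply by $w_{jf}\le y_f$ and sum over $f\ne c$ and $j\in C_c$:
\[
(1-y_c)\lambda\le\sum_{j\in C_c}\sum_{f\ne c}w_{jf}\ell_j(f)+\sum_{f\notin S}y_f(\lambda-L_c(f))^+ .
\]
Now sum over $c\in S\setminus K$. Since $\sum_{c\in S\setminus K}(1-y_c)\ge\sum_{f\notin S}y_f$, we obtain
\[
\sum_{f\notin S}y_f(\lambda-H(f))\le\sum_j\sum_{f\ne\sigma(j)}w_{jf}\ell_j(f).
\]
Together with~\eqref{eq:open} and $\alpha g_j-h_{jf}\le\gamma_j(f)$, this proves~\eqref{eq:price}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:miss}]
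Let $c$ be missed and write $\Delta=\Delta_c$. Call $j\in C_c$ \emph{essential} if $\cost(j,S-c)>\alpha g_j$. For such a client let $a=\dist(j,c)$ and $a'=\dist(j,S-c)$. Then $a'>2a$ and $|a'-\Delta|\le a$, so $2\Delta/3<a'<2\Delta$. Only essential clients contribute to $\loss(S-c)$, so there are at least $\lambda/(2\Delta)^p$ of them.

Let $j$ be essential and $f\in F$. One of the following holds.
\begin{itemize}
\item $\dist(f,c)\le\Delta/12$. Then $\dist(f,T)\ge\Delta/12$.
\item $\dist(f,c)>\Delta/12$ and $f\notin S$. Then $g_j+h_{jf}\ge(\Delta/24)^p$.
\item $f\in S-c$. Then $h_{jf}-g_j\ge h_{jf}/2\ge(\Delta/3)^p$.
\end{itemize}
So $j$ contributes at least $(\Delta/24)^p$ to $D(x)+W_x(T)$, and $C_c$ contributes at least $\lambda/48^p$.
\end{proof}

\section{Recovering the Optimal Centers}
\label{sec:alg}

\begin{theorem}
\label{thm:alg}
For every fixed rational $\alpha>\alpha_p$, Algorithm~\ref{alg:main} is $\alpha$-robust. Its running time is $n^{O_p(1/\delta^2)}$ times a polynomial in the length of the input.
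\end{theorem}

For irrational $\alpha$, one runs the algorithm with a rational value between $\alpha_p$ and $\alpha$.

The Price Lemma relates the unknown optimum to an arbitrary fractional solution. We turn it into a linear inequality in the unknown optimum and use that inequality as a cut. Every fractional solution far from the optimum yields a valid cut, so the ellipsoid method must visit one that is close. A constant number of guesses and one recentering step then give the optimum itself.

\begin{lemma}
\label{lem:list}
One can compute in polynomial time a list of fractional assignments with the following property. Suppose that $S$ is $(\alpha,r)$-locally resilient, and let $\lambda$ be given by~\eqref{eq:lambda} with $K=\emptyset$. Then some $x$ in the list has $D(x)\le4\lambda/\delta^2$.
\end{lemma}

The procedure $\textsc{Recenter}(T')$ is one step of Lloyd's method. It divides both the clients and the candidate centers into cells, according to their nearest point of $T'$. In each cell it picks the candidate center that minimizes the total cost of the clients of that cell.

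\begin{lemma}
\label{lem:lloyd}
Let $S$ be $(\alpha,1)$-locally resilient. If $T'=\{f_c:c\in S\}$ and $\dist(c,f_c)\le\Delta_c/6$ for every $c\in S$, then $\textsc{Recenter}(T')=S$.
\end{lemma}

We also use the following known result. Its proof sums inequalities over individual clients, so it applies to weighted clients.

\begin{fact}[\cite{AGK04,GT08}]
\label{fact:approx}
For every $p$ there is a constant $\rho_p$ such that single-swap Local Search computes a $\rho_p$-approximation for $k$-clustering in deterministic polynomial time.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Set $b=\lceil4\cdot48^p(1+2^p\rho_p)/\delta^2\rceil$. The running time follows from Lemma~\ref{lem:list} and the values of $b$ and $r$. By Theorem~\ref{thm:local}, any solution that the algorithm returns is optimal.

It remains to show that a solution is returned when the instance is $\alpha$-perturbation-resilient. By Lemma~\ref{lem:char}, its optimum $S$ is $(\alpha,r)$-locally resilient. Consider the assignment $x$ of Lemma~\ref{lem:list}. The algorithm computes a $\rho_p$-approximate minimizer $T$ of $W_x$. Since $\dist(f,S)^p\le2^p(g_j+h_{jf})$ for all $j$ and $f$, we have $W_x(T)\le\rho_pW_x(S)\le2^p\rho_pD(x)$. By Lemma~\ref{lem:miss}, $T$ misses at most $b$ centers.

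Let $f_c=c$ if $c$ is missed, and otherwise let $f_c$ be a point of $T$ nearest to $c$. These $k$ points are distinct, and at least $k-b$ of them lie in $T$. So $T'=\{f_c:c\in S\}$ is one of the sets tried. By Lemma~\ref{lem:lloyd} it yields $S$, which passes the test.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:list}]
Let $\calP$ be the polytope of points $u=(y,x,z)$ that satisfy, for all $j\in A$ and $i,f\in F$,
\begin{gather*}
\sum_fy_f=k,\qquad\sum_ix_{ji}=1,\qquad0\le z_{jif}\le x_{ji}\le y_i\le1,\\
z_{jff}=0,\qquad\sum_iz_{jif}=1-y_f,\qquad z_{jif}=x_{ji}\ \text{ if }h_{jf}<h_{ji}.
\end{gather*}
The variable $z_{jif}$ stands for ``$j$ is served by $i$, and $f$ is closed''. The solution $S$ defines a point $u^*\in\calP$: here $y^*$ is the indicator of $S$, $x^*_j$ is the indicator of $\sigma(j)$, and $z^*_{jif}=x^*_{ji}(1-y^*_f)$. For $u=(y,x,z)$ and $u'=(y',x',z')$ define
\[
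\Lambda(u,u')=\sum_{j,i,f}\Big(z'_{jif}\,x_{jf}(\alpha_ph_{ji}-h_{jf})-x'_{ji}\,z_{jfi}(\mu h_{ji}+\nu h_{jf})\Big)+\frac\delta2\sum_{j,f}(x'_{jf}-x_{jf})h_{jf}.
\]
This function is affine in $u'$, and it can be computed without knowing $S$. We claim that for every $u\in\calP$,
\begin{equation}
\label{eq:minty}
\Lambda(u,u)\ge0\qquad\text{and}\qquad\Lambda(u,u^*)\le\frac\lambda\delta-\frac\delta2D(x).
\end{equation}

For the first inequality, exchange the names $i$ and $f$ in the second product and use $\alpha_p-\nu=1+\mu$:
\[
\Lambda(u,u)=(1+\mu)\sum_{j,i,f}z_{jif}\,x_{jf}(h_{ji}-h_{jf})\ge(1+\mu)\sum_{j,i,f}x_{ji}\,x_{jf}(h_{ji}-h_{jf})=0 .
\]
The middle step holds because $z_{jif}=x_{ji}$ when $h_{ji}>h_{jf}$, and $z_{jif}\le x_{ji}$ otherwise.

For the second inequality, let $w_{jf}=z_{jf\sigma(j)}$. Then $y,x,w$ satisfy the hypotheses of Lemma~\ref{lem:price} with $K=\emptyset$. By~\eqref{eq:delta} and~\eqref{eq:price}, the first sum in $\Lambda(u,u^*)$ is
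\[
\sum_j\Big(\sum_{f\notin S}x_{jf}(\alpha_pg_j-h_{jf})-\sum_{f\ne\sigma(j)}w_{jf}(\mu g_j+\nu h_{jf})\Big)\le\frac\lambda\delta-\delta\sum_j\sum_{f\notin S}x_{jf}(g_j+h_{jf}).
\]
The remaining term is
\[
\frac\delta2\sum_{j,f}x_{jf}(g_j-h_{jf})\le\frac\delta2\sum_j\Big(\sum_{f\notin S}x_{jf}(g_j+h_{jf})-\sum_{f\in S}x_{jf}(h_{jf}-g_j)\Big).
\]
Adding the two bounds proves~\eqref{eq:minty}.

Scale the distances to integers and let $q$ be the denominator of $\alpha$. By~\eqref{eq:lambda}, $\lambda\ge1/(qk)$. Let $B\ge1$ be a bound of polynomial length on $|\Lambda|$ over $\calP\times\calP$, and let $\eta=1/(2Bqk)$.

Run the central-cut ellipsoid method~\cite[Section~3.2]{GLS88} in the affine hull of $\calP$, starting from a ball that contains $\calP$. If the current center $u$ is outside $\calP$, cut with a violated constraint. Otherwise add its assignment $x$ to the list and keep the halfspace $\{u':\Lambda(u,u')\le\Lambda(u,u)\}$. If $\Lambda(u,\cdot)$ is constant on $\calP$, stop; in that case $\Lambda(u,u^*)\ge0$.

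If this never happens, then after polynomially many steps the ellipsoid has smaller volume than the subset $u^*+\eta(\calP-u^*)$ of $\calP$. The number of steps needed does not depend on $u^*$. Some point $u'$ of this subset has then been cut off at a listed point $u$, so $\Lambda(u,u')>\Lambda(u,u)\ge0$. Hence $\Lambda(u,u^*)\ge-2\eta B\ge-\lambda$.

In both cases~\eqref{eq:minty} gives $D(x)\le(2/\delta)(\lambda/\delta+\lambda)\le4\lambda/\delta^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lloyd}]
For distinct $c,c'\in S$ we have $\dist(c,f_{c'})\ge\frac56\dist(c,c')>\dist(c,f_c)$. So the cell of $f_c$ contains $c$ and no other center of $S$. Let $V_c$ be the set of clients in this cell.

We claim that $h_{jc}\le\alpha g_j$ for $j\in V_c$. This is clear if $\sigma(j)=c$. If $\sigma(j)=c'\ne c$, then $\dist(j,f_c)\le\dist(j,f_{c'})$ gives
\[
\dist(j,c)\le\dist(j,c')+\frac{\Delta_c+\Delta_{c'}}6\le\dist(j,c')+\frac{\dist(j,c)+\dist(j,c')}3 .
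\]
So $\dist(j,c)\le2\dist(j,c')$, and the claim follows from $2^p\le\alpha$.

Now let $f\notin S$. By the claim, clients outside $V_c$ do not contribute to $\loss(S-c+f)$. Hence
\[
\sum_{j\in V_c}(\alpha g_j-h_{jf})^+\le\gain(f)<\loss(S-c+f)\le\sum_{j\in V_c}(h_{jf}-\alpha g_j)^+ .
\]
It follows that $\sum_{j\in V_c}h_{jf}>\sum_{j\in V_c}\alpha g_j\ge\sum_{j\in V_c}h_{jc}$, so the procedure picks $c$.
\end{proof}

\section{Hardness Below the Threshold}
\label{sec:hard}

\begin{theorem}
\label{thm:hard}
Let $1\le\alpha<\alpha_p$. Given an instance of $k$-clustering and a solution $S$, it is NP-hard to distinguish the following two cases.
\begin{enumerate}
\item $S$ is not optimal.
\item Under every $\alpha$-perturbation, $S$ is the unique optimum and every client has the same unique cheapest center in $S$.
\end{enumerate}
In particular, there is no polynomial-time $\alpha$-robust algorithm unless $\mathrm P=\mathrm{NP}$.
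\end{theorem}

The last statement follows because a robust algorithm returns $S$ in the second case and cannot return $S$ in the first.

In our instances, opening a center gains about $\alpha-1$ and closing one loses about $3^p-\alpha$. These are equal at $\alpha=\alpha_p$. Below this value, an exchange can succeed only if the new centers serve a noticeable share of the clusters that were closed. One Label Cover instance rules this out up to a certain size of exchange, but larger exchanges cover its clusters by chance. We therefore superimpose $L$ instances with rapidly growing alphabets, so that each size of exchange is dangerous for only one of them.

\begin{fact}[Label Cover~\cite{ALMSS98,AS98,Raz98,Fei98}]
\label{fact:lc}
For every $s>0$ there are a finite alphabet $\Sigma$, an integer $q$, and a polynomial-time reduction with the following property. It maps a 3-CNF formula to a bipartite graph $(V,W,E)$, regular on each side, with a map $\pi_e:\Sigma\to[q]$ for each edge. A labeling $a:V\to\Sigma$, $b:W\to[q]$ satisfies $e=(v,w)$ if $\pi_e(a(v))=b(w)$. If the formula is satisfiable, some labeling satisfies all edges. Otherwise no labeling satisfies more than an $s$ fraction of them.
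\end{fact}

\paragraph{Parameters}
Choose a rational $\eta>0$ with $\beta:=\alpha(1+\eta)^p<\alpha_p$. Then $\beta-1<3^p-\beta$, so there is an integer $L$ with
\begin{equation}
\label{eq:L}
\beta-1<(1-2/L)(3^p-\beta).
\end{equation}
Let $\xi=1/L^2$, $t=64/\xi^2$ and $M_1=1$. For $\ell=1,\dots,L$ in turn, let $\theta_\ell=tM_\ell$. Apply Fact~\ref{fact:lc} to the given formula with $s_\ell=\xi^2/(4\theta_\ell^2)$, obtaining $(V_\ell,W_\ell,E_\ell)$, $\Sigma_\ell$ and $q_\ell$. Then put $M_{\ell+1}=M_\ell+L^2q_\ell$. The numerical parameters and the alphabets depend only on $\alpha$ and $p$.

\paragraph{Tests}
Let
\[
X=V_1^t\times\dots\times V_L^t\times[\,L|W_1|\cdots|W_L|\,],\qquad N=|X|,\qquad Y_\ell=W_\ell\times[\,N/(L|W_\ell|)\,].
\]
Thus $Y_\ell$ has $N/L$ elements, which we view as copies of the vertices of $W_\ell$. A \emph{label} of $x\in X$ is a tuple $a$ with an entry $a_{\ell,i}\in\Sigma_\ell$ for each coordinate $x_{\ell,i}$. A \emph{test of level $\ell$} is a tuple $\tau=(x,y,i,e)$ with $i\in[t]$, $e=(v,w)\in E_\ell$, $x_{\ell,i}=v$, and $y$ a copy of $w$. We write $\pi_\tau(a)=\pi_e(a_{\ell,i})$. In a uniformly random test of level $\ell$, both $x$ and $y$ are uniform, and they are independent given $e$.

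\begin{lemma}
\label{lem:lists}
Suppose that the formula is unsatisfiable. Let $P_x$ be a set of labels for each $x\in X$, and let $Q_y\subseteq[q_\ell]$ for each $y\in Y_\ell$. If $\E|P_x|\le m$ and $\E|Q_y|\le m$ for some $m\le M_\ell$, then a random test of level $\ell$ satisfies $\E|\pi_\tau(P_x)\cap Q_y|\le\xi m$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
The solution $S$ has a center $(y,b)$ for each level $\ell$, each $y\in Y_\ell$ and each $b\in[q_\ell]$. We set $k=|S|$. The other candidate centers are the pairs $(x,a)$, where $a$ is a label of $x\in X$.

There is a client $(\tau,b)$ for each test $\tau=(x,y,i,e)$ of level $\ell$ and each $b\in[q_\ell]$. It is at distance $1+\eta$ from $(y,b)$. It is at distance $1$ from each $(x,a)$ with $\pi_\tau(a)=b$, and we say that these centers \emph{cover} it. It is at distance $3$ from all other candidate centers. Any two clients, and any two candidate centers, are at distance $2$. This is a metric, because all distances between clients and centers lie in $[1,3]$.

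Let $n_\ell$ be the number of tests of level $\ell$, and give each client of that level weight $N/(Ln_\ell)$. Every cluster of $S$ then has weight $1$, and every center $(x,a)$ covers weight $1/L$ on each level. To remove the weights, multiply them by $Ln_1\cdots n_L$ and replace each client by that many distinct clients. The instance has polynomial size.

Suppose that the formula is satisfiable, and take a satisfying labeling on each level. Open the $N$ centers $(x,a)$ that agree with these labelings, and close the $L\cdot N/L=N$ centers $(y,b)$ that agree with them. Every client of a closed center is covered, so the cost strictly decreases.

Suppose now that the formula is unsatisfiable. Let $S'\ne S$ be a solution, $P=S'\setminus S$ and $Q=S\setminus S'$. Then $|P|\le|Q|$ and $Q\neq\emptyset$. Let $\omega_\ell$ be the weight of the clients of level $\ell$ that are covered by $P$ and whose center is in $Q$. Put $P_x=\{a:(x,a)\in P\}$, $Q_y=\{b:(y,b)\in Q\}$ and $m=L|Q|/N$. On every level we have $\E|P_x|\le m$, $\E|Q_y|\le m$, and
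\[
\omega_\ell=\frac NL\,\E|\pi_\tau(P_x)\cap Q_y| .
\]
There are three kinds of levels.
\begin{itemize}
\item If $m\le M_\ell$, Lemma~\ref{lem:lists} gives $\omega_\ell\le|Q|/L^2$.
\item If $m>M_{\ell+1}$, the whole level has weight $Nq_\ell/L<Nm/L^3=|Q|/L^2$.
\item At most one level has $M_\ell<m\le M_{\ell+1}$, and there $\omega_\ell\le|P|/L\le|Q|/L$.
\end{itemize}
Hence $\sum_\ell\omega_\ell\le2|Q|/L$. Every client has $\alpha g_j=\beta<3^p$. By~\eqref{eq:L},
\[
\gain(P)\le(\beta-1)|Q|<(3^p-\beta)(1-2/L)|Q|\le\loss(S').
\]
By Lemma~\ref{lem:char}, $S$ is the unique optimum under every $\alpha$-perturbation. Since $\beta<3^p$, each client also keeps its center.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lists}]
We first show that, for functions $\phi$ on $X$ and $\psi$ on $Y_\ell$,
\begin{equation}
\label{eq:mix}
\E[\phi(x)\psi(y)]\le\E\phi\cdot\E\psi+\sqrt{\E\phi^2\cdot\E\psi^2/t}.
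\end{equation}
Let $\phi_i(v)=\E[\phi\mid x_{\ell,i}=v]-\E\phi$. The functions $x\mapsto\phi_i(x_{\ell,i})$ are projections of $\phi$ onto mutually orthogonal subspaces, so $\sum_i\E\phi_i^2\le\E\phi^2$. The average $\bar\phi=\frac1t\sum_i\phi_i$, a function on $V_\ell$, therefore has $\E\bar\phi^2\le\E\phi^2/t$. The left side of~\eqref{eq:mix} equals $\E\phi\cdot\E\psi+\E[\bar\phi(v)\psi(y)]$, and the Cauchy--Schwarz inequality gives~\eqref{eq:mix}.

Write $I=|\pi_\tau(P_x)\cap Q_y|$, so that $I\le\sqrt{|P_x||Q_y|}$. Recall that $1/\sqrt t=\xi/8$. If $m\le\xi/2$, apply~\eqref{eq:mix} with $\phi=\sqrt{|P_x|}\le|P_x|$ and $\psi=\sqrt{|Q_y|}\le|Q_y|$. This gives $\E I\le m^2+\xi m/8\le\xi m$.

Now let $m>\xi/2$. For the tests with $|P_x|>\theta_\ell$, take $\phi=\sqrt{|P_x|}\cdot\mathbf 1[|P_x|>\theta_\ell]$ and $\psi=\sqrt{|Q_y|}$. Then $\E\phi\le m/\sqrt{\theta_\ell}$ and $\E\psi\le\sqrt{M_\ell}$. By~\eqref{eq:mix}, these tests contribute at most $2m/\sqrt t=\xi m/4$ to $\E I$. The same bound holds for the tests with $|Q_y|>\theta_\ell$.

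For the remaining tests, consider the following random labeling. For each $v\in V_\ell$, pick a uniform pair $(x,i)$ with $x_{\ell,i}=v$ and a uniform $a\in P_x$, and use $a_{\ell,i}$. For each $w\in W_\ell$, pick a uniform copy $y$ and a uniform element of $Q_y$. Use any label when the set is empty. The expected fraction of satisfied edges is at least $\E\big[I\cdot\mathbf 1[|P_x|,|Q_y|\le\theta_\ell]\big]/\theta_\ell^2$. So these tests contribute at most $\theta_\ell^2s_\ell=\xi^2/4\le\xi m/2$. The three contributions add up to at most $\xi m$.
\end{proof}

\section{The Linear Relaxation}
\label{sec:lp}

In this section $p=1$. The standard relaxation minimizes $\sum_{j,f}x_{jf}h_{jf}$ subject to $\sum_fx_{jf}=1$, $0\le x_{jf}\le y_f$ and $\sum_fy_f\le k$. Resilience against single swaps is enough to make it exact.

\begin{theorem}
\label{thm:lp}
Let $\alpha\ge1+\sqrt2$, and let $S$ be an $(\alpha,1)$-locally resilient solution of a $k$-median instance. Then in every optimal solution of the relaxation, $y$ is the indicator of $S$.
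\end{theorem}
\begin{proof}
Let $\lambda=\min_{c\in S}\loss(S-c)>0$. Local resilience gives $\gain(f)<\lambda$ for all $f\notin S$. Let $e_j=\dist(j,S-\sigma(j))$. By continuity, each $c\in S$ has a radius $R_c$ for which the numbers
\[
s_j=(\min\{g_j+R_c,\,e_j\}-\alpha g_j)^+,\qquad j\in C_c,
\]
sum to $\lambda$. Put $b_{jf}=(s_j+\alpha(g_j-h_{jf}))^+$. Since $s_j\le\alpha(e_j-g_j)$, we have $b_{jf}=0$ whenever $h_{jf}\ge e_j$. Hence $\sum_jb_{jf}=\lambda$ for $f\in S$.

We show that $\sum_jb_{jf}<\lambda$ for $f\notin S$. Let $c$ be a center of $S$ nearest to $f$. For $j\notin C_c$ we have $e_j\le h_{jf}+\dist(f,c)\le g_j+2h_{jf}$. Since $\alpha-2\ge1/\alpha$,
\[
b_{jf}\le\max\{0,\ \alpha(g_j-h_{jf}),\ g_j-(\alpha-2)h_{jf}\}\le\gamma_j(f).
\]
For the clients of $C_c$ there are two cases.
\begin{itemize}
\item Suppose $\dist(c,f)>R_c$. Then $g_j+R_c\le2g_j+h_{jf}$, so
\[
b_{jf}\le\max\{0,\ \alpha(g_j-h_{jf}),\ 2g_j-(\alpha-1)h_{jf}\}\le\gamma_j(f).
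\]
Thus $\sum_jb_{jf}\le\gain(f)<\lambda$.
\item Suppose $\dist(c,f)\le R_c$. Then $t_j=(\min\{h_{jf},e_j\}-\alpha g_j)^+$ is at most $s_j$. Moreover $b_{jf}\le\gamma_j(f)+s_j-t_j$: the right side is nonnegative, the left side vanishes if $h_{jf}\ge e_j$, and otherwise the right side equals $s_j+\alpha g_j-h_{jf}$. Thus $\sum_jb_{jf}\le\gain(f)+\lambda-\loss(S-c+f)<\lambda$.
\end{itemize}
Every feasible $(x,y)$ therefore satisfies
\[
k\lambda+\alpha\Big(\cost(S)-\sum_{j,f}x_{jf}h_{jf}\Big)=\sum_{j,f}x_{jf}\big(s_j+\alpha(g_j-h_{jf})\big)\le\sum_fy_f\sum_jb_{jf}\le k\lambda,
\]
and the last inequality is strict unless $y$ is supported on $S$. So an optimal solution has value $\cost(S)$ and is supported on $S$. Each cluster $C_c$ contains a client with $e_j>g_j$, which must be assigned entirely to $c$. Hence $y_c=1$ for all $c\in S$.
\end{proof}

The constant cannot be improved.

\begin{proposition}
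\label{prop:lp}
For every $1\le\alpha<1+\sqrt2$ there is an $\alpha$-perturbation-resilient $k$-median instance on which the relaxation has value strictly below the optimum.
\end{proposition}
\begin{proof}
Choose a rational $a$ with $\alpha<a<1+\sqrt2$. Then $\alpha(a-1)<a(a-1)<1+a<4$. So for a large integer $M$ and a much larger integer $N$, there is a rational $w$ with
\[
M(a-1)\frac N{N-M}<w\qquad\text{and}\qquad\alpha w<\min\{M(1+a),\ 4M-4,\ M^2(a-\alpha)\}.
\]
Take candidate centers $c_1,\dots,c_N$ and $f_1,\dots,f_M$. For each pair $(i,m)$, join a client to $c_i$ by an edge of length $1$ and to $f_m$ by an edge of length $a$. In the shortest-path metric, this client is at distance $2+a$ from every other $f_{m'}$ and $1+2a$ from every other $c_{i'}$. Very far away, place candidate centers $c_0$ and $f_0$ at distance $w$ from each other, with three clients at $c_0$ and one at $f_0$. Let $k=N+1$ and $S=\{c_0,\dots,c_N\}$.

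Consider a solution $S'\ne S$. Its loss is positive. Its gain is $\alpha w$ if $f_0\in S'$ and zero otherwise, so assume $f_0\in S'$. If $c_0\notin S'$, the loss is at least $3w>\alpha w$. Otherwise, suppose that $S'$ contains $m$ of $f_1,\dots,f_M$. It then omits at least $m+1$ of $c_1,\dots,c_N$. For $m=0$ the loss is at least $M(1+2a-\alpha)>M(1+a)$. For $1\le m\le M$ it is at least $(m+1)\big(M(a-\alpha)+2(M-m)\big)$. This expression is concave in $m$, so it is at least $\min\{4M-4,\ M^2(a-\alpha)\}$. In every case the loss exceeds $\alpha w$. By Lemma~\ref{lem:char}, the instance is $\alpha$-perturbation-resilient with optimum $S$. Each client also keeps its center under every perturbation.

Now let $t=1/(N-M)$. Open $c_0$ and $f_0$ fully, each of $f_1,\dots,f_M$ to extent $t$, and each of $c_1,\dots,c_N$ to extent $1-t$. The total opening is $N+1$, and the cost is at most $\cost(S)-w+NMt(a-1)<\cost(S)$.
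\end{proof}

\paragraph{Open Problem:}
Theorem~\ref{thm:hard} shows that a resilient $k$-median optimum is hard to verify when $\alpha<2$. Can it nevertheless be found in polynomial time for every $\alpha>1+2/e$?

\end{document}
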